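# Indecomposable solutions of the Yang–Baxter equation of order $p^2$, and primitive solutions of prime power order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof, Guralnick and Soloviev proved that every indecomposable nondegenerate set-theoretic solution of the Yang–Baxter equation of prime order is affine. We extend this in two ways, without assuming involutivity. We prove that every primitive solution of prime power order is affine, and list these solutions. We also classify all indecomposable solutions of order $p^2$ and determine which are simple.

## 1. Introduction

Throughout, $p$ is a prime. A *solution* is a finite set $X$ with a bijection $r(x,y)=(\lambda_x(y),\rho_y(x))$ of $X^2$ that satisfies the braid relation, with all $\lambda_x,\rho_y$ bijective. Let $\mu_x(y)$ be the first component of $r^{-1}(x,y)$. Following Rump [R], put $x\cdot y=\lambda_x^{-1}(y)$ and $x:y=\mu_x^{-1}(y)$. Put $s_x=\mu_x\lambda_x^{-1}$. Then
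$$r(x,\,x\cdot y)=(y,\,y:x),\qquad x:y=x\cdot s_x^{-1}(y).$$
So a solution is determined by $\cdot$ together with either $:$ or $s$. The maps $s_x$ form the *derived rack*. They are all trivial exactly when $r$ is involutive. Passing to the *inverse* solution $r^{-1}$ exchanges $\lambda$ and $\mu$.

Let $M=\langle\lambda_x,\mu_x:x\in X\rangle$ be the permutation group of the solution, as in [R, CMS], and let $A=\langle s_x:x\in X\rangle\trianglelefteq M$. The solution is indecomposable if and only if $M$ is transitive [EGS, CMS]. It is *primitive* if $M$ is primitive. In prime order the two notions coincide.

### Previous results

- Etingof, Guralnick and Soloviev [EGS] classified the indecomposable solutions of order $p$. All are affine.
- In order $p^2$, Graña [G] classified the indecomposable racks (the case $\lambda_x=\mathrm{id}$). Dietzel, Properzi and Trappeniers [DPT] classified the indecomposable involutive solutions (the case $s_x=\mathrm{id}$).
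- Jedlička and Pilitowska [JP] treated indecomposable 2-permutational solutions.
- Primitive involutive solutions have prime order, by Cedó, Jespers and Okniński [CJO]. Simple quandles of prime power order are affine, by Andruskiewitsch and Graña [AG]. Primitive solutions of composite order are irretractable [CMS].
- Colazzo, Jespers, Kubat and Van Antwerpen [CJKV] characterized simple solutions through their skew braces. They obtained explicit descriptions under a nilpotency condition on the brace, and left the remaining case open.

To my knowledge, neither classification below was known for general solutions.

### New results

Let $V$ be a finite abelian group. Suppose $a,b\in\operatorname{Aut}V$, $c\in\operatorname{End}V$ and $h,k\in V$ satisfy
$$ab=ba,\qquad c^2+ac=cb,\qquad ak=bk=k,\qquad ck=0.$$
Write $\operatorname{Aff}(V;a,b,c,h,k)$ for the affine solution
$$x\cdot y=ay+cx+h,\qquad x:y=by+(a-b+c)x+h+k.$$
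When $a=b=1$ and $c=0$, this is a *permutation solution*.

**Theorem A.** *Every primitive solution of order $p^n$, $n\ge1$, is affine. Apart from the indecomposable permutation solutions of order $p$, the primitive solutions of order $p^n$ are exactly, up to isomorphism, the solutions $\operatorname{Aff}(F;a,b,c,h,0)$ with*
$$F=\mathbb F_{p^n}=\mathbb F_p(a,b),\qquad a,b\in F^*,\quad a\ne b,\quad h\in F,\qquad c(x)=P((b-a)x).$$
*Here $P$ is an $\mathbb F_p$-linear map of the following form.*

1. *If $a,b$ are not Galois conjugate, $P$ is the projection onto $H_1$ along $H_2$, where $F=H_1\oplus H_2$, $aH_1=H_1$ and $bH_2=H_2$.*
2. *If $b=\sigma(a)$ with $\sigma\in\operatorname{Gal}(F/\mathbb F_p)$, then $P=0$ or $P=(1-\gamma\sigma)^{-1}$, where $\gamma\in F$ makes $1-\gamma\sigma$ invertible.*

The case $n=1$ is the main theorem of [EGS]. The prime power hypothesis cannot be dropped: conjugation on the ten transpositions of $S_5$ gives a primitive solution that is not affine.

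On $\mathbb F_p^2$ we always write $x=(i,u)$ and $y=(j,v)$. The symbol $\delta$ is the Kronecker delta.

**Theorem B.** *Up to isomorphism, the indecomposable solutions of order $p^2$ are exactly those in families (1)–(7), together with the inverses of those in (3), (6) and (7).*

**(1)** The permutation solutions $x\cdot y=y+h$, $x:y=y+k$, where $V=\langle h,k\rangle$ has order $p^2$.

**(2)** The solutions $\operatorname{Aff}(V;a,b,c,h,k)$ with $|V|=p^2$ and $a-b$ not nilpotent, such that $M$ is transitive on $V/(a-b)V$. (This set has size $1$ or $p$.)

**(3)** The following solutions, all with $s_x(y)=x+t(y-x)$.

- (a) $X=\mathbb Z/p^2$ and $x\cdot y=a(1+px)y$, where $a,t\in\mathbb Z/p^2$ and $a\equiv t\not\equiv0,1\pmod p$.
- (b) $X=\mathbb F_p^2$ and $x\cdot y=(aj,\ abv+ij+cj+h)$, where $\varepsilon(b-1)=0$.
- (c) $X=\mathbb F_p^2$ and $x\cdot y=(aj+f,\ a^2v+2afj+f^2+h)$, where $f=(b-a)i+c$ and $\varepsilon(a-1)=0$.

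In (b) and (c), $a\neq b$ lie in $\mathbb F_p^*$, the constants $c,h,\varepsilon$ lie in $\mathbb F_p$, and $t(j,v)=(\frac ab j,\ \frac ab v+\varepsilon j)$.

In the remaining families $X=\mathbb F_p^2$.

**(4)** For $\varepsilon\in\mathbb F_p$ and maps $\Phi,\Psi:\mathbb F_p\to\mathbb F_p$, not both constant, with $\Phi(0)=0$:
$$x\cdot y=(j+1,\ v+\Phi(j-i)+\varepsilon\delta_{j0}),\qquad x:y=(j+1,\ v+\Psi(j-i)+\varepsilon\delta_{j0}).$$

**(5)** For $a\in\mathbb F_p^*$ and a nonconstant map $\Phi:\mathbb F_p\to\mathbb F_p$ with $\Phi(ak)=a\Phi(k)$ for all $k$:
$$x\cdot y=(a(j+u),\ av+\Phi(j-i)),\qquad x:y=(a(j+u),\ av+\Phi(i-j)).$$

In (6) and (7), $t\in\mathbb F_p\setminus\{0,1\}$ and $s_x(y)=(j,\ v+\delta_{ij}(t-1)(v-u))$.

**(6)** For pairwise commuting $\eta,\varphi_0,\dots,\varphi_{p-1}\in \mathrm{AGL}_1(p)$ with $\varphi_0=1$:
$$x\cdot y=(j+1,\ \eta^{\delta_{j0}}\varphi_{j-i}(v)).$$

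**(7)** For $a\in\mathbb F_p^*$ and $h=0$, or for $a=h=1$:
$$x\cdot y=(aj+u+h,\ a\,t^{\delta_{ij}}v).$$

A solution with more than one element is *simple* if its only quotients are itself and a point.

**Theorem C.** *Members of different families are not isomorphic. The inverse of a member of (3), (6) or (7) is not isomorphic to any member of (1)–(7). Within the families:*

- *In (1)–(3), every isomorphism is an affine map of the underlying groups.*
- *In (4), the triple $(\varepsilon,\Phi,\Psi)$ up to a common nonzero scalar is a complete invariant.*
- *In (5), the pair $(a,\Phi)$ up to $\Phi(k)\mapsto\gamma\Phi(\gamma^{-1}k)$, $\gamma\in\mathbb F_p^*$, is a complete invariant.*
- *In (6), $t$ and the simultaneous conjugacy class of $(\eta,\varphi_1,\dots,\varphi_{p-1})$ form a complete invariant.*
- *In (7), $(t,a,h)$ is a complete invariant.*

*The simple solutions of order $p^2$ are the members of (2) with no subgroup of order $p$ invariant under $a,b,c$, the members of (5), and the $2p(p-2)$ solutions given by (7) and their inverses.*

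For (1)–(3) this reduces the isomorphism problem to affine changes of coordinates; we do not list normal forms. Family (1) is classical, and (4) belongs to the class studied in [JP].

### Results used

Besides standard group theory and the formalism recalled in Section 2, we use the following.

**(F1)** [EGS, Appendix] If $C$ is a conjugacy class of $p$-power size in a finite group and $N=\langle C\rangle$, then $N/O_p(N)$ is abelian.

**(F2)** An indecomposable involutive solution of order $p$ is isomorphic to $x\cdot y=y+1$ on $\mathbb F_p$ [ESS]. A primitive involutive solution with $|X|>1$ has prime order [CJO].

**(F3)** [DPT, Theorem 5.1] Every indecomposable involutive solution of order $p^2$ is isomorphic to a member of (1) with $h=k$, of (4) with $\Phi=\Psi$, or of (5) with $\Phi$ even.

**(F4)** [G] A rack of order $p^2$ with $A$ transitive either has $s_x$ independent of $x$, or is of type (R1), or is of type (R2) with $\kappa=1$. These types are defined in Lemma 7.

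## 2. Tools

### Recognizing solutions

By [R] and [CCS], two families of permutations $\lambda_x,\mu_x$ of a finite set come from a solution if and only if
$$\lambda_x\lambda_{x\cdot y}=\lambda_y\lambda_{y:x},\qquad \lambda_x\mu_{x\cdot y}=\mu_y\lambda_{y:x},\qquad \mu_x\mu_{x\cdot y}=\mu_y\mu_{y:x}.$$
Given the first equation, the second says $\lambda_xs_{x\cdot y}\lambda_x^{-1}=s_y$. Given the second, the third says $\mu_ys_{y:x}\mu_y^{-1}=s_x$. So the three equations are equivalent to
$$(x\cdot y)\cdot(x\cdot z)=(y:x)\cdot(y\cdot z),\tag{Q}$$
$$ms_ym^{-1}=s_{m(y)}\quad\text{for all }m\in M.\tag{R}$$
Condition (R) says that $s$ is a rack and that each $\lambda_x$ is an automorphism of it.

For $\operatorname{Aff}(V;a,b,c,h,k)$ we have $s_x(y)=x+t(y-x)-k$ with $t=ab^{-1}$. Then (R) holds because $a,b$ commute with $t$ and fix $k$. Expanding (Q) gives exactly $c^2+ac=cb$ and $ck=0$.

### The permutation skew brace

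We use the permutation skew brace $B$ of $X$; see [CJKV, Section 2], where our $s_g$ is $\sigma_g^{-1}$. It is a finite set with two group laws $+$ and $\circ$ having the same identity $0$. Neither law need be commutative. There is a map $x\mapsto\bar x$ from $X$ to $B$ whose image generates both groups, and the following hold.

- The map $\bar x\mapsto s_x$ extends to an epimorphism $s:(B,+)\to A$. Likewise $\lambda,\mu$ extend to homomorphisms $(B,\circ)\to M$. We have $\mu_g=s_g\lambda_g$, and $g\mapsto(\lambda_g,\mu_g)$ is injective.
- $M$ acts on $(B,+)$ by automorphisms, with $m(\bar x)=\overline{m(x)}$. The element $s_g$ acts as $h\mapsto g+h-g$.
- $g\circ h=g+\lambda_g(h)=\mu_g(h)+g$.

It follows that $s_{m(g)}=ms_gm^{-1}$, and that $\ker s$ is central in $(B,+)$. Every $M$-invariant subgroup of $(B,+)$ is also a subgroup of $(B,\circ)$. Inverting the solution reverses $+$, keeps $\circ$, and exchanges $\lambda$ and $\mu$.

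Let $\pi$ be the action of $(B,\circ)$ on the set of $A$-orbits through $\lambda$, or equivalently through $\mu$. Define
$$D=(B,+)',\qquad Z=D\cap\ker s,\qquad K=\ker\pi,\qquad I=K\cap D,$$
where a prime on a group denotes its commutator subgroup. Then $s(D)=A'$.

If $x,x'$ lie in one $A$-orbit, then $\bar x'-\bar x\in D$. Taking $d=\mu_x^{-1}(\bar x'-\bar x)\in D$ gives
$$\bar x'=\bar x\circ d,\qquad s_d=\mu_x^{-1}(s_{x'}s_x^{-1})\mu_x,\qquad x'\cdot y=\lambda_d^{-1}(x\cdot y).\tag{2.1}$$

From here to the end of Section 8, $X$ is indecomposable of $p$-power order.

**Lemma 1.** *$D$ is a $p$-group.*

*Proof.* The $A$-orbits are blocks for $M$, so they have $p$-power size. Their images are conjugacy classes $C_i$ of $p$-power size that generate $(B,+)$. Let $E=(B,+)/O_p(B,+)$. By (F1), the image of each $\langle C_i\rangle$ in $E$ is an abelian normal subgroup. Its order is prime to $p$ because $O_p(E)=1$. So $|E|$ is prime to $p$. The image of each $C_i$ has $p$-power size, and is therefore a single central element. Hence $E$ is abelian. ∎

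**Lemma 2.** *$I$ is normal in $(B,\circ)$ and $K/I$ is abelian. In particular, if $A$ is transitive, then $D$ is normal in $(B,\circ)$.*

*Proof.* The group $\lambda(K)$ acts trivially on $(B,+)/D$. So $k\mapsto k+D$ is a homomorphism on $(K,\circ)$ with kernel $I$. Let $k\in I$, and let $g^{-1}$ be the $\circ$-inverse of $g\in B$. Modulo $D$,
$$g\circ k\circ g^{-1}=g+\lambda_g(k+\lambda_k(g^{-1}))\equiv g+\lambda_g(g^{-1})=0.$$
As $K$ is normal, so is $I$. ∎

**Lemma 3.** *If a finite group $E$ is generated by one conjugacy class, then $E'\cap Z(E)\le E''$. If also $E'/(E'\cap Z(E))$ is cyclic, then $E'\cap Z(E)=1$.*

*Proof.* For the first claim we may assume $E''=1$. Write $E=E'\langle g\rangle$. The image of the endomorphism $d\mapsto[d,g]$ of $E'$ is normal in $E$ and has abelian quotient. So this endomorphism is surjective, hence injective. It kills $E'\cap Z(E)$, which is therefore trivial. Under the second hypothesis $E'$ is abelian, so the first claim gives the second. ∎

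**Lemma 4.** *If $A$ is transitive and $s_x$ is independent of $x$, then $M$ is cyclic and $X$ is a permutation solution.*

*Proof.* We always have $\overline{s_x(x)}=\bar x$. Here $s_x$ is a full cycle, so $\bar x$ is independent of $x$. Hence so are $\lambda_x$ and $\mu_x$. By (R) they commute with the cycle, so they are powers of it. ∎

## 3. Connected affine quandles and Theorem A

Suppose that $X=V$ is an abelian $p$-group and
$$s_x(y)=x+t(y-x),\qquad t,\ 1-t\in\operatorname{Aut}V.\tag{3.1}$$
Write $o$ for the origin, and identify $V$ with its group of translations. Then $A'=V$, so $M$ consists of affine maps. By (R), their linear parts commute with $t$.

**Lemma 5.** *If $Z=0$ and $\lambda(D)\le V$, then $X=\operatorname{Aff}(V;a,b,c,h,0)$ with $ab^{-1}=t$.*

*Proof.* Since $\lambda(D)$ centralizes $V$, the map $s:(D,\circ)\to V$ is an isomorphism. By (2.1), $x\cdot y=\lambda_d^{-1}(o\cdot y)$, where $s_d$ depends additively on $x$. So $x\cdot y=ay+cx+h$ with $c$ additive. Put $b=at^{-1}$. Then $x:y=by+(a-b+c)x+h$, and (Q) gives $c^2+ac=cb$. ∎

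By Lemma 3, $Z=(D,+)'$. The formula $\omega(s_d,s_e)=d+e-d-e$ therefore defines an alternating biadditive map $\omega:V\times V\to Z$ whose values generate $Z$. Its radical is invariant under the linear parts of $M$. Translations act on $(D,+)$ by inner automorphisms, so
$$d\circ e=d+e+\omega(\lambda_d,s_e)\qquad\text{if }d,e\in D\text{ and }\lambda_d\in V.\tag{3.2}$$

The next argument is related to the observation in [DPT] that central fixed elements of a brace lie in its socle.

**Lemma 6.** *Suppose that $Z\ne0$, that $\lambda(Z)\le V$, and that $\lambda(D)$ fixes $Z$ pointwise. Then $\omega$ has nonzero radical.*

*Proof.* For $d\in D$ and $z\in Z$ we have $d\circ z=d+z$. By (3.2),
$$z\circ d=d\circ(z+\omega(\lambda_z,s_d)).$$
So $Z$ is normal in the $p$-group $(D,\circ)$, and contains a central element $z\neq0$ of that group. For this $z$ we get $\omega(\lambda_z,V)=0$. Finally $\lambda_z$ is nontrivial, since $\lambda_z=\mu_z$ and $(\lambda,\mu)$ is injective. ∎

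**Proof of Theorem A.** Let $M$ be primitive. If $A=1$, apply (F2). Otherwise $A$ is transitive. By (R), the fibres of $x\mapsto s_x$ are blocks. If this map is constant, Lemma 4 applies, and primitivity forces $n=1$.

So assume that $x\mapsto s_x$ is injective. The $s_x$ are distinct and conjugate in $A$, and $M$ permutes them. Hence $A'\ne1$ and $A/A'$ is central in $M/A'$. Since $M=A\lambda(B)$, Lemmas 1 and 2 show that $V=A'\lambda(D)$ is a normal $p$-subgroup of $M$. By primitivity, $V$ is elementary abelian, regular and minimal normal. Thus $V=A'$ and $\lambda(D)\le V$.

Identify $X$ with $V$. By (R) and injectivity, $s_o$ fixes $o$, so it is a linear map $t$. Conjugating by translations gives (3.1), with $1-t$ invertible because the $s_x$ are distinct.

Translations fix $Z$ pointwise. If $Z\ne0$, the radical of $\omega$ is nonzero by Lemma 6. The point stabilizer acts irreducibly on $V$, so the radical is $V$. Then $Z=0$, a contradiction. Hence $Z=0$ and Lemma 5 applies.

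Now $M=V\rtimes\langle a,b\rangle$, with $\langle a,b\rangle$ abelian and irreducible. So $V$ is one-dimensional over the field $F=\mathbb F_p[a,b]$, and $a\ne b$. Conversely, every solution $\operatorname{Aff}(F;a,b,c,h,0)$ with $a\ne b$ and $F=\mathbb F_p(a,b)$ has this primitive group.

It remains to solve $c^2+ac=cb$. Write $c=P(b-a)$. The assignment
$$P\longmapsto H=\{(Pw,\ Pw-w):w\in F\}$$
is a bijection from $\mathbb F_p$-linear maps to complements of the diagonal in $F\oplus F$. The subspace $H$ is invariant under $a\oplus b$ if and only if $aP=P((a-b)P+b)$. Multiplying on the right by $b-a$ turns this into $c^2+ac=cb$.

If $a,b$ are not conjugate, their minimal polynomials are coprime. The invariant subspaces are then the sums $H_1\oplus H_2$ with $aH_1=H_1$ and $bH_2=H_2$. This gives case 1.

If $b=\sigma(a)$, then $F=\mathbb F_p(a)$. The invariant subspaces of order $p^n$ are the lines for the scalar action $\xi(w_1,w_2)=(\xi w_1,\sigma(\xi)w_2)$. These are $0\oplus F$ and the sets $\{(\xi,\gamma\sigma(\xi)):\xi\in F\}$. This gives case 2. ∎

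## 4. Order $p^2$: reductions

In Sections 4–8 we prove that every indecomposable solution of order $p^2$ appears in Theorem B. By (F3) and Lemma 4, we may assume that $A\ne1$, and that $s_x$ depends on $x$ if $A$ is transitive.

A *column* of $\mathbb F_p^2$ is a set $\{j\}\times\mathbb F_p$. A *vertical translation* is a map $(j,v)\mapsto(j,v+w_j)$. The *multiplier* of an affine map $v\mapsto mv+w$ is $m$.

**Lemma 7.** *In suitable coordinates, one of the following holds. In (R2) and (R4), $t\in\mathbb F_p\setminus\{0,1\}$.*

- **(R1)** *$s$ is given by (3.1).*
- **(R2)** *$s_x(y)=(j+\kappa,\ u+t(v-u))$, with $\kappa\in\{0,1\}$.*
- **(R3)** *$A$ consists of vertical translations and its orbits are the columns.*
- **(R4)** *$s_x(y)=(j,\ v+\delta_{ij}(t-1)(v-u))$.*

*Proof.* If $A$ is transitive, apply (F4). Otherwise $A$ has $p$ orbits $X_i$ of size $p$. Since $A'$ is a $p$-group, $A$ acts on each orbit as a subgroup of $\mathrm{AGL}_1(p)$. Let $t_{ij}$ be the multiplier of $s_x$ on $X_j$, for $x\in X_i$. If all $t_{ij}=1$, we have (R3).

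Suppose some $t_{ij}\ne1$. Sending $x\in X_i$ to the fixed point of $s_x$ in $X_j$ is then an isomorphism of $A$-sets $X_i\cong X_j$. Also, $X_i\cong X_j$ always implies $t_{ij}=t_{ii}$. By transitivity of $M$, the value $t=t_{ii}$ is independent of $i$. Thus $t\ne1$, and $t_{ij}$ equals $t$ if $X_i\cong X_j$ and $1$ otherwise.

The group induced on $X_i$ contains the translations and a non-translation, so it has trivial centralizer in $\operatorname{Sym}(X_i)$. Hence the fixed point of $s_x$ in the orbit of $x$ is $x$ itself.

The relation $X_i\cong X_j$ is $M$-invariant on a set of prime size, so it is universal or it is equality. If it is universal, we have (R2) with $\kappa=0$.

If it is equality, let $i\ne j$. For $x\in X_i$, the map $s_x$ translates $X_j$ by some $w(x)$. The values $w(x)$ form one orbit under the multipliers of $A$ on $X_j$. The size of this orbit divides both $p$ and $p-1$. So it is a single point fixed by $t$, namely $0$. This gives (R4). ∎

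**Lemma 8.** *Suppose that $A$ has $p$ orbits.*

1. *The orbits can be labelled by $\mathbb F_p$ so that $\pi(B)\le\mathrm{AGL}_1(p)$.*
2. *If $\pi(D)=1$, they can be labelled so that $\pi_x^{-1}(j)=j+1$ for all $x$.*
3. *Suppose that $\pi(D)=1$, or that the $\pi_x$ with $x$ in some orbit form a coset of the translation group. Then every homomorphism $\chi:(B,\circ)\to\mathbb F_p^*$ is constant on the elements $\bar x$.*

*Proof.* (1) By Lemma 1, $(B,+)$ has a characteristic Sylow $p$-subgroup $S$. For each prime $q\ne p$ it has a characteristic Hall $\{p,q\}$-subgroup $B_q\supseteq S$. These are subgroups of $(B,\circ)$, and their orders show that they generate it.

The group $\pi(B)$ is transitive, so $\pi(S)$ has order $p$. Each $\pi(B_q)$ is solvable by Burnside's theorem, and is transitive of prime degree. By Galois's theorem it normalizes $\pi(S)$. Hence $\pi(S)\trianglelefteq\pi(B)$.

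(2) By (2.1), $\pi_x$ depends only on the orbit of $x$. So $\cdot$ and $:$ induce the same operation on the orbits. This gives an indecomposable involutive solution of order $p$, and (F2) applies.

(3) The homomorphism $\chi$ kills $D$, so it takes a single value $\chi_i$ on the orbit $X_i$. For $x\in X_i$ and $y\in X_j$, the identity $\bar x\circ\overline{x\cdot y}=\bar x+\bar y=\bar y\circ\overline{y:x}$ gives
$$\chi_i\,\chi_{\pi_x^{-1}(j)}=\chi_j\,\chi_{\pi_y^{-1}(i)}.$$
In the first case, $\chi_{j+1}/\chi_j$ is a constant whose $p$-th power is $1$, so it is $1$. In the second case, let $x$ run through the given orbit. Then $\pi_x^{-1}(j)$ takes every value while the other three factors stay fixed. ∎

**Lemma 9.** *Suppose that the $A$-orbits are the columns, and that $x\cdot y=(j+1,\theta_{ij}(v))$ with $\theta_{ij}\in\mathrm{AGL}_1(p)$. After an affine relabelling of each column, $\theta_{ij}=\eta^{\delta_{j0}}\varphi_{j-i}$, where $\varphi_0=1$ and the maps $\eta,\varphi_k$ commute pairwise.*

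*Proof.* Relabel so that $\theta_{jj}=1$ for $j\ne0$, and put $\eta=\theta_{00}$. Condition (Q) reads
$$\theta_{j+1,k+1}\theta_{ik}=\theta_{i+1,k+1}\theta_{jk}.\tag{4.1}$$
Put $\varphi_{ik}=\theta_{kk}^{-1}\theta_{ik}$. Taking $j=k$ gives $\varphi_{i+1,k+1}=\theta_{kk}\varphi_{ik}\theta_{kk}^{-1}$. Iterating $p$ times shows that $\eta$ commutes with each $\varphi_{ik}$. Hence $\varphi_{ik}$ depends only on $k-i$. Now (4.1) says that these maps commute. ∎

## 5. Case (R1)

We use the notation of Section 3. Let $\ell(g)$ be the linear part of $\lambda_g$. For $d\in D$, this is also the linear part of $\mu_d$. Put $U=\ell(D)$ and $D_0=D\cap\ker\ell$. As a $p$-subgroup of $\operatorname{Aut}V$, the group $U$ has order $1$ or $p$.

If $Z\neq0$, then $V=\mathbb F_p^2$, $|Z|=p$, and $\omega$ is nondegenerate. The $p$-group $\lambda(D)$ then fixes $Z$ pointwise, so Lemma 6 gives $Z\not\le D_0$. Thus $Z\cap D_0=0$ in all cases. If $U=1$, it follows that $Z=0$, and Lemma 5 puts $X$ in family (2).

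Assume $|U|=p$, and let $W$ be the subgroup of $V$ fixed by $U$. It has order $p$. It is invariant under the linear parts of $M$, since these normalize $U$. If $g$ generates $U$, then $g-1$ induces an isomorphism $V/W\to W$ commuting with $t$. So $t$ acts on $W$ and on $V/W$ by the same scalar $t_0\ne0,1$. In particular, $p$ is odd.

**Step 1: a central subgroup.** The map $(\lambda,\mu)$ embeds $(D_0,\circ)$ in $V\times V$, and $s=\mu-\lambda$ embeds it in $V$. The intersection of $D_0$ with the centre of $(D,\circ)$ is
$$D_1=\{d\in D_0:\lambda_d,\mu_d\in W\}.$$
It is nontrivial, since $D_0$ is a nontrivial normal subgroup of a $p$-group. It embeds in $W$ under $s$, so $|D_1|=p$.

By Lemma 2, $D_1$ is normal in $(B,\circ)$. Conjugation by $\bar x$ acts on its image in $W\times W$ by a matrix $\operatorname{diag}(\alpha,t_0\alpha)$. The eigenvalues are distinct, so the image is a coordinate axis. After inverting the solution if necessary, we may assume $\lambda(D_1)=1$.

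**Step 2: $Z=0$.** Suppose not, so that $|D_0|=p^2$. The kernel of $\mu$ on $D_0$ is normal in $(D,\circ)$ and meets $D_1$ trivially, so it is trivial. Hence $\mu(D_0)=V$, whereas $\lambda(D_0)$ is cyclic. For $d,e\in D_0$, the equality $d\circ e=e\circ d$ and (3.2) give
$$\omega(s_d,s_e)+\omega(\lambda_d,s_e)+\omega(s_d,\lambda_e)=0.$$
That is, $\omega(\mu_d,\mu_e)=\omega(\lambda_d,\lambda_e)=0$. So $\omega=0$, a contradiction.

**Step 3: normal forms.** Now $|D|=p^2$, and $\lambda(D)$ has order $p$ with linear parts $U$. The map $d\mapsto s_d+W$ is a homomorphism on $(D,\circ)$ with kernel $D_1=\ker\lambda|_D$. Write $[x]$ for the class of $x$ in $V/W\cong\mathbb F_p$. By (2.1),
$$x\cdot y=\tau^{[x]}\theta(y),$$
where $\theta=\lambda_o^{-1}$ and $\tau$ generates $\lambda(D)$. This form persists when the origin is moved. By Lemma 2, $\theta\tau\theta^{-1}=\tau^k$ for some $k$.

On $V/W$, let $\tau$ act as translation by $\nu$ and let $\theta$ have multiplier $a$. Then $k\nu=a\nu$. Put $b=a/t_0$. We have
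$$[x\cdot y]-[y:x]=(\nu-b)([x]-[y]).$$
Condition (Q) reads $[x\cdot y]+k[x]=[y:x]+k[y]$. So
$$\text{(Q) is equivalent to }\nu+k=b.\tag{5.1}$$
Thus $(\nu,k)$ is $(0,b)$ or $(b-a,a)$.

*Suppose $V=\mathbb Z/p^2$.* Write $\tau(y)=(1+pm)y+w$ with $p\nmid m$. Then $\tau^p$ is translation by $pw$, so $w\in W$ and $\nu=0$. Linear parts commute, so $b=k=1$ and $a=t_0$. The fixed points of $\tau$ form one coset of $W$. The map $\theta$ acts on this coset with multiplier $t_0\ne1$, so it fixes a point there. Taking that point as origin and rescaling to make $m=1$ gives (3a).

*Suppose $V=\mathbb F_p^2$*, with $W=0\times\mathbb F_p$. Then $\tau(j,v)=(j+\nu,\ v+mj+w)$ with $m\neq0$.

If $\nu=0$, move the origin so that $w=0$. Since $\theta$ preserves the fixed set of $\tau$, we have $\theta(j,v)=(aj,\ a'v+cj+h)$. Here $a'/a=k=b$. Rescaling $v$ gives the formula in (3b).

If $\nu=b-a$, define $\xi^f(j,v)=(j+f,\ v+2fj+f^2)$ for $f\in\mathbb F_p$. A change of coordinate $v\mapsto\alpha v+\beta j$ makes $\tau=\xi^\nu$. Write $\theta=\xi^c\theta'$, where $\theta'(j,v)=(aj,\ a'v+c'j+h)$. The relation $\theta'\xi=\xi^a\theta'$ forces $a'=a^2$ and $c'=0$. This gives the formula in (3c).

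In both cases $t(j,v)=(t_0j,\ t_0v+\varepsilon j)$. The stated conditions on $\varepsilon$ say exactly that $t$ commutes with the linear part of $\theta$.

## 6. Case (R2)

Here $A'$ consists of the $p$ maps $(j,v)\mapsto(j,v+w)$. The group $M$ preserves the partition into $A'$-orbits and the partition into fibres of $x\mapsto s_x$. So it acts on the two coordinates separately. It acts affinely on $v$, since it normalizes $A'$. If $\kappa=1$, it acts on $j$ by translations, by (R). If $\kappa=0$, label the columns as in Lemma 8. In both cases $M\le\mathrm{AGL}_1(p)^2$.

We claim that $s:D\to A'$ is bijective. For $\kappa=1$, apply Lemma 3 to $(B,+)$. For $\kappa=0$, apply it to the subgroup $E$ generated by the image of one column. Indeed $s(E)=A$, so $B=E+\ker s$ and $D=E'$.

Thus $|D|=p$, the group $\lambda(D)$ consists of translations, and $s:(D,\circ)\to A'$ is an isomorphism. The two multipliers of $\lambda_x$ are independent of $x$. For $\kappa=1$ this follows from (2.1). For $\kappa=0$ it follows from Lemma 8(3), since the image of a column is a coset $\bar x\circ D$. So (2.1) gives
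$$x\cdot y=ay+F(x),\qquad F(x)=u\gamma+f(i),$$
with $a=\operatorname{diag}(a_1,a_2)$, $\gamma=(\gamma_1,\gamma_2)$ and $f=(f_1,f_2):\mathbb F_p\to\mathbb F_p^2$. Condition (Q) becomes
$$aF(x)+F(x\cdot y)=aF(y)+F(y:x).\tag{6.1}$$
We show that $f$ is affine.

- If $\kappa=1$, then $x$ and $s_x(x)=(i+1,u)$ have the same image in $B$. So $f$ is constant.
- If $\kappa=0$ and $\gamma_1\ne0$, fix $i,y$ and vary $u$. The first coordinate of $y:x$ does not change. So every term of (6.1) other than $f(a_1j+\gamma_1u+f_1(i))$ is affine in $u$. Hence $f$ is affine.
- If $\kappa=0$ and $\gamma_1=0$, then $\pi(D)=1$, so $a_1=1$ and $f_1=1$. Taking $u=v=0$ in (6.1) shows that $f_2(i+1)-mf_2(i)$ is constant, where $m=a_2+\gamma_2$. The differences $\Delta_i=f_2(i+1)-f_2(i)$ then satisfy $\Delta_{i+1}=m\Delta_i=m^p\Delta_i=\Delta_{i+p}=\Delta_i$. So $f_2$ is affine.

Hence $x\cdot y=ay+cx+h$ with $c$ linear. Put $b=a\operatorname{diag}(1,t)^{-1}$ and $k=(-\kappa,0)$. Then $ak=bk=k$ and $ck=0$, and $x:y=by+(a-b+c)x+h+k$. Condition (Q) gives $c^2+ac=cb$. So $X$ is in family (2).

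## 7. Case (R3)

Here $A$ is abelian. So $s_x$ depends only on the column of $x$, and $D\le\ker s$ is central in $(B,+)$. Since $M$ normalizes $A$, it maps columns to columns affinely.

**The case $D=0$.** Then $\bar x$ depends only on the column of $x$, and Lemmas 8(2) and 9 apply. Write $s_x(y)=(j,v+F(i,j))$, and let $m_{lj}$ be the multiplier of $\theta_{lj}$. By (R),
$$F(i+1,j+1)=m_{lj}F(i,j)\qquad\text{for all }i,j,l.$$
For each $j$, some $F(i,j)$ is nonzero. So $m_{lj}$ is independent of $l$, and every $\varphi_k$ is a translation. Iterating $p$ times shows that $\eta$ is a translation too. Hence $F(i,j)$ depends only on $j-i$, and we obtain the formulas of (4). If $\Phi$ and $\Psi$ are both constant, then $M$ is abelian and regular, and $X$ is in (1).

**The case $D\neq0$.** The commutator $c_{ij}=\bar x+\bar y-\bar x-\bar y$ depends only on $i$ and $j$, and $\overline{s_x(y)}=\bar y+c_{ij}$. If $c_{ij}\ne0$, it has order $p$, and column $j$ maps bijectively onto a coset of $\langle c_{ij}\rangle$. So does column $i$, since $c_{ji}=-c_{ij}$.

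The graph of pairs with $c_{ij}\ne0$ has an edge and is vertex-transitive on $p$ vertices, so it is connected. Hence $D=\langle c\rangle$ has order $p$, and each column maps bijectively onto a coset of $D$. Write $x+c$ for the point in the column of $x$ with image $\bar x+c$. Then $m(x+c)=m(x)+m(c)$ for $m\in M$.

We now adapt the coordinatization in [DPT, Section 3]. Put $\tau=\lambda_c^{-1}=\mu_c^{-1}$. This permutation has order $p$ and fixes $c$. By Lemma 8(3), $\lambda_x^{-1}(c)=\mu_x^{-1}(c)=bc$ with $b$ independent of $x$. From $\bar x+c=\bar x\circ(bc)=c\circ\overline{\tau(x)}$ we obtain
$$(x+c)\cdot y=\tau^b(x\cdot y)=\tau(x)\cdot\tau(y),\qquad x\cdot(y+c)=x\cdot y+bc.\tag{7.1}$$
The same identities hold for $:$.

Suppose that $\tau$ preserves every column, acting on column $j$ as $y\mapsto y+\zeta_jc$. Label the columns as in Lemma 8(2). Then (7.1) gives $\zeta_{j+1}=\zeta_i\zeta_{j+1}+\zeta_j$ for all $i,j$. Choosing $j$ with $\zeta_{j+1}\ne0$ shows that $\zeta_i$ is a constant $\zeta$. Then $\zeta^2=0$, a contradiction.

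So $\tau$ permutes the columns cyclically. Fix a point $x_0$ and take new coordinates $(i,u)=\tau^i(x_0)+uc$. By Lemma 8(1) and (7.1),
$$x_0\cdot(j,v)=(aj+h,\ bv+\Phi(j)),\qquad x_0:(j,v)=(aj+h,\ bv+\Psi(j))$$
for some $a,h,\Phi,\Psi$. Applying (7.1) again gives
$$x\cdot y=\big(a(j-i)+b(i+u)+h,\ \ bv+\Phi(j-i)\big),$$
and the same formula for $x:y$ with $\Psi$ in place of $\Phi$.

The first coordinate of (Q) now reads
$$b\Psi(k)=b\Phi(-k)+(b-a)^2k.$$
The second coordinate says that $\Phi(ak)-b\Phi(k)$ is constant. Applied to the inverse solution, it says that $\Psi(ak)-b\Psi(k)$ is constant. Together these force $(b-a)^3=0$. Hence $a=b$ and $\Psi(k)=\Phi(-k)$.

Moving the origin to $(j_0,v_0)$ replaces $h$ by $h+(a-1)j_0+av_0$, and $\Phi$ by $\Phi+(a-1)v_0$. So we can arrange $h=0$, and also $\Phi(0)=0$ if $a\ne1$. Then $\Phi(ak)=a\Phi(k)$. Since $A\ne1$, the map $\Phi$ is not constant. So $X$ is in family (5).

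## 8. Case (R4)

Here $A'$ is the group $T\cong\mathbb F_p^p$ of all vertical translations. The group $M$ maps columns to columns affinely, and acts on $T$ by monomial matrices.

The images of the columns generate mutually commuting subgroups $E_i$ of $(B,+)$. By Lemma 3, each $E_i'$ has order $p$. So $s:D\to T$ is bijective. The $p$-groups $\lambda(I)$ and $\mu(I)$ preserve all columns, so they lie in $T$.

For $g\in K$, let $\alpha_j(g)$ and $\beta_j(g)$ be the multipliers of $\lambda_g$ and $\mu_g$ on column $j$. Conjugation by $(B,\circ)$ permutes the characters $\alpha_j$ according to $\pi$. So they are all equal or pairwise distinct. The same holds for the $\beta_j$.

Suppose that the $\alpha_j$ are all equal and the $\beta_j$ are all equal. Then $K$ lies in
$$\{g\in B: s_g\text{ has the same multiplier on all columns}\}.$$
This is an $M$-invariant subgroup of $(B,+)$ of index $m^{p-1}$, where $m\ge2$ is the order of $t$. It is also a subgroup of $(B,\circ)$. So $m^{p-1}$ divides $|B:K|$, which divides $p(p-1)$ by Lemma 8. This is impossible, since $p\nmid m$ and $2^{p-1}>p-1$.

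After inverting if necessary, we may therefore assume that the $\alpha_j$ are pairwise distinct. Then every $\lambda(K)$-invariant subspace of $T$ is a sum of coordinate lines. Hence $\lambda(B)$ acts irreducibly on $T$.

**The case $\pi(D)=1$.** Here $D=I$ is normal in $(B,\circ)$. Suppose that $\lambda(D)$ and $\mu(D)$ are both nontrivial. By irreducibility, $\lambda:D\to T$ is bijective. The map $\lambda_d\mapsto\mu_d$ is a nonzero endomorphism of $T$ that intertwines conjugation by $\lambda_g$ with conjugation by $\mu_g$. By irreducibility it is invertible. So $\lambda_x$ and $\mu_x$ have the same determinant on $T$. But $s_x$ has determinant $t\ne1$, a contradiction.

Thus, up to inversion, $\lambda(D)=1$. By (2.1), $\lambda_x$ depends only on the column of $x$. Lemmas 8(2) and 9 put $X$ in family (6).

**The case $\pi(D)\ne1$.** Now $|I|=p^{p-1}$. So $\lambda(I)$ is a proper invariant subspace of $T$, and is trivial. This has two consequences.

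First, $\lambda(K)$ is abelian, by Lemma 2. The characters $\alpha_j$ are distinct and conjugate, hence nontrivial. So $\lambda(K)$ has exactly one fixed point in each column, and $\lambda(B)$ permutes these points. Take them as the points $v=0$.

Second, $\mu(I)=s(I)$ is a hyperplane of $T$, invariant under the transitive monomial action of $\mu(B)$. All coefficients of its equation are therefore nonzero. Rescale the columns so that the equation is $\sum_jw_j=0$. Then each $\mu_g$ has the same multiplier $\beta(g)$ on all columns, and $\beta$ is a homomorphism on $(B,\circ)$. These relabellings do not change the formula (R4).

For $d\in D$, let $\Sigma(d)$ be the coordinate sum of $s_d$. Since $d\circ e=\mu_d(e)+d$ and $\beta(D)=1$, the map $\Sigma$ is a homomorphism on $(D,\circ)$. Its kernel is $I$. So $\pi_d$ is translation by a fixed nonzero multiple of $\Sigma(d)$. By (2.1),
$$\overline{(i,u)}=\overline{(i,0)}\circ d,\qquad \Sigma(d)=\beta\big(\overline{(i,0)}\big)^{-1}(1-t)u.$$
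So Lemma 8(3) applies, and both $\beta(\bar x)$ and the multiplier of $\pi_x$ are independent of $x$. Call them $b^{-1}$ and $a^{-1}$.

Recall that $\lambda_x^{-1}=\mu_x^{-1}s_x$ preserves the set $v=0$. After rescaling the column labels, we get
$$x\cdot y=(aj+F(x),\ b\,t^{\delta_{ij}}v),\qquad F(x)=u+f(i),$$
for some function $f$. For $i\ne j$, the first coordinate of (Q) reads
$$aF(x)+bv+f(aj+F(x))=aF(y)+bu+f(ai+F(y)).$$
Varying $u$ gives $f(k)=(b-a)k+h$. Substituting back gives $(b-a)^2(i-j)=0$. So $a=b$ and $f=h$.

If $a\neq1$, a shift of the column labels makes $h=0$. If $a=1$, rescaling both coordinates makes $h\in\{0,1\}$. So $X$ is in family (7). This proves that the list in Theorem B is exhaustive.

## 9. End of the proofs

### The listed objects are indecomposable solutions

Families (1) and (2) are solutions by Section 2, and (1) is clearly transitive. In (2), $A$ contains the translations by $(1-t)V=(a-b)V$, so the stated condition gives transitivity.

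We check (R) for the other families.

- In (3), each $\lambda_x$ is affine, with linear part commuting with $t$.
- In (4) and (5), $s_x(y)=(j,v+G(j-i))$, which is a rack. In (4), $G=\Phi-\Psi$. In (5), $G(k)=a^{-1}(\Phi(k)-\Phi(-k))$, so $G(ak)=aG(k)$. In both cases the $\lambda_x$ preserve this rack.
- In (6) and (7), each $\lambda_x$ maps columns to columns affinely, so it preserves the rack (R4).

Condition (Q) is (5.1) for family (3), and (4.1) for families (4) and (6). Let $z=(l,w)$. In (5), both sides of (Q) equal
$$\big(a^2(l+u+v)+a\Phi(j-i),\ \ a^2w+a\Phi(l-i)+a\Phi(l-j)\big).$$
In (7) we have $x:y=(aj+u+h,\ a(v+\delta_{ij}(t-1)u))$, and both sides of (Q) equal
$$\big(a^2l+au+at^{\delta_{ij}}v+(a+1)h,\ \ a^2t^{\delta_{il}+\delta_{jl}}w\big).$$

In (3), $A$ is transitive. In (4)–(7), $M$ permutes the columns transitively and contains a nontrivial vertical translation, so it is transitive. This completes the proof of Theorem B. ∎

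### Proof of Theorem C

**Distinguishing the families.** The group $A$ is abelian exactly in (1), (4) and (5). In these families the pair $(\lambda_x,\mu_x)$ takes $1$, $p$ and $p^2$ values respectively.

In (2) and (3), $A'$ is a nontrivial group of translations, whereas in (6) and (7) it is not semiregular. The $\lambda_x$ all induce the same automorphism of $A'$ in (2), but not in (3). They all induce the same permutation of the $A$-orbits in (6), but not in (7). All these properties are unchanged by inversion.

It remains to separate (3), (6) and (7) from their own inverses. In (3), $\lambda_x$ takes $p$ values and $\mu_x$ takes $p^2$. In (6), $\lambda_x$ is constant on $A$-orbits and $\mu_x$ is not. In (7), $\langle\mu_x\rangle$ is transitive and $\langle\lambda_x\rangle$ is not.

**Families (1)–(3).** It suffices to show that the translation group is determined by the solution. It is $M$ in (1). It is $A'$ in (3), and also in (2) when $a-b$ is invertible. In the rest of (2), $V=\mathbb F_p^2$ and $a,b$ are diagonal in an eigenbasis of $a-b$. Then $M\le\mathrm{AGL}_1(p)^2$, and the translation group is the unique Sylow $p$-subgroup of $M$.

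**Families (4) and (6).** Isomorphisms preserve the columns and their cyclic order. Let $\mathfrak q(x)=x\cdot x$.

In (6), the maps $\mathfrak q^p$ and $\mathfrak q^{-1}\lambda_x^{-1}$ act on column $j$ as $\eta$ and $\varphi_{j-i}$. In (4), the maps $\mathfrak q^p$, $\mathfrak q^{-1}\lambda_x^{-1}$ and $\mathfrak q^{-1}\mu_x^{-1}$ translate column $j$ by $\varepsilon$, $\Phi(j-i)$ and $\Psi(j-i)$.

An isomorphism conjugates these tuples. It is affine on each column, because it conjugates a nontrivial translation of the column to a translation. It also preserves $t$, the multiplier of $s_x$ on its own column. Conversely, applying one affine map to all columns realizes each of the stated equivalences.

**Family (5).** Comparing the maps $\lambda_x$ for different $u$ shows that $M$ contains $\tau:(j,v)\mapsto(j+1,v)$. The vertical translations in $M$ form a nontrivial $p$-group normalized by $\tau$, so one of its nontrivial elements commutes with $\tau$. Thus $M$ contains all translations of $\mathbb F_p^2$, and any nontrivial block system consists of parallel lines. As $\Phi$ is not constant, nonvertical lines are excluded. So the columns form the only nontrivial block system.

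The maps $\lambda_x^{-1}\lambda_{x'}$ with $x,x'$ in one column form $\langle\tau\rangle$. An isomorphism from $(a,\Phi)$ to $(a',\Phi')$ therefore has the form $(i,u)\mapsto(\gamma i+i_0,\ g(u))$. Comparing first coordinates gives $a'=a$ and $g(u)=\gamma u+u_0$. Comparing second coordinates gives
$$\Phi'(\gamma k)=\gamma\Phi(k)+(1-a)u_0.$$
The last term vanishes, since $\Phi(0)=\Phi'(0)=0$ when $a\ne1$. Conversely, multiplication by $\gamma$ realizes the stated equivalence.

**Family (7).** The rack determines $t$, and $a$ is the multiplier of $\pi_x^{-1}$. The set $v=0$ is the only orbit of $\langle\lambda_x\rangle$ of size $p$. When $a=1$, its points satisfy $x\cdot x=x$ if and only if $h=0$. There are $p-2$ choices of $t$ and $p$ choices of $(a,h)$, which gives $2p(p-2)$ solutions including inverses.

**Simplicity.** A decomposable solution has a two-element quotient, so a simple solution of order $p^2$ is indecomposable. Quotients correspond to partitions compatible with $\cdot$ and $:$, and these are block systems of $M$.

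Family (1) has a quotient by any subgroup of order $p$. Family (3) has the quotient $V/W$. In (4) and (6), the columns give a quotient.

In (2), $M$ contains all translations, so every block system consists of the cosets of a subgroup. It gives a quotient exactly when the subgroup is invariant under $a,b,c$.

In (7), as in (5), the columns form the only nontrivial block system. Indeed, the blocks of any other such system would meet each column once. Since $s_x$ fixes all but one column pointwise, it would preserve every block and every column, and so be trivial.

In both (5) and (7), the column of $x\cdot y$ depends on $u$. So the columns do not give a quotient, and these solutions are simple. ∎
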